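# All type IIB plane waves with more than 22 supercharges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Killing spinor equations of type IIB plane waves with arbitrary fluxes and arbitrary dependence on light-cone time. We give a formula for every wave with more than 16 supercharges. We then prove that every wave with more than 22 supercharges has constant fluxes and belongs to one of four explicit families. This classifies the waves with 24 supercharges, of which the list of Bena and Roiban is a proper part, and it excludes 23. We also construct waves with exactly 17, 19 and 22 supercharges. The existence of a IIB plane wave with $N$ supercharges is thereby decided for every $N$ except 21.

## 1. Introduction

A plane wave of type II supergravity always preserves 16 supercharges, and for special fluxes it preserves more. The best known example is the maximally supersymmetric IIB wave [1]. Waves with intermediate numbers $N$ of supercharges were found soon afterwards [2–5]. In particular, Bena and Roiban [5] obtained IIB waves with $N=28$ and $N=24$ by arranging the dilatino variation into commuting projectors. They suggested, without proof, that their list for $N=24$ was exhaustive.

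Later work settled the top of the range for arbitrary IIB backgrounds. Those with $N>28$ are maximally supersymmetric [6,7], and those with $N=28$ are locally the waves of [5], as shown in [8]. The authors of [8] left $N=25,26,27$ open and suggested that the $N=24$ solution might be unique.

Below 28 the literature contains examples rather than a classification [9]. Sakaguchi [10] treated pure five-form waves within an ansatz of commuting projectors, and found $N=18$, $20$ and further cases with $N=24$. Time-dependent waves with $N=20$ appear in [11]. Blau, Meessen and O'Loughlin [12] showed that an extra Killing spinor makes a plane wave homogeneous, though not necessarily time-independent, and implies its field equation. Their argument is phrased in eleven dimensions.

In this paper we make no assumption about projectors or time dependence. We prove three statements about IIB plane waves.

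- *A wave with $N>16$ is determined by its fluxes at one time and by one spinor solving the dilatino equation at that time. These data are otherwise free.*
- *A wave with $N\ge 23$ is, up to a rotation, one of the waves I–IV of section 3.2. The same holds for $N>20$, unless $N$ is 21 or 22 and the complex three-form acts on the supernumerary spinors with rank two.*
- *The values $N=16,17,18,19,20,22,24,28,32$ all occur. No other value occurs, except possibly $N=21$.*

We know of no earlier IIB plane waves with $N=17$, $19$ or $22$.

The method is to compare the rotations that different Killing spinors attach to the same wave. That spinor bilinears generate symmetries is the basis of the Killing superalgebra [13] and of the argument in [12]. Here the rotation is computed explicitly, and the comparison reduces to a count of dimensions.

Section 2 rewrites the Killing spinor equations using triality. Section 3 gives the general solution and the explicit waves. Section 4 proves that the list is complete.

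## 2. Supersymmetries and triality

We write $t=x^+$ and consider
$$ds^2=-2\,dt\,dx^- -A_{ab}z^az^b\,dt^2+dz^adz^a,$$
$$H_{(3)}=dt\wedge h,\qquad e^\phi F'_{(3)}=dt\wedge f,\qquad e^\phi F'_{(5)}=dt\wedge\xi .$$
The matrix $A$, the transverse forms $h,f,\xi$, the dilaton $\phi$ and the axion $C_0$ are arbitrary smooth functions of $t$ on an interval containing $0$. No identifications are made. In the conventions of [5],
$$\delta\lambda=\tfrac12\not{\partial}\phi\,\epsilon-\tfrac14\not{H}\sigma^3\epsilon-\tfrac12e^\phi\big(\not{F}_{(1)}i\sigma^2+\tfrac12\not{F}'_{(3)}\sigma^1\big)\epsilon,$$
$$\delta\Psi_M=\nabla_M\epsilon-\tfrac18\Gamma^{NP}H_{MNP}\sigma^3\epsilon+\tfrac18e^\phi\big(\not{F}_{(1)}i\sigma^2+\not{F}'_{(3)}\sigma^1+\tfrac12\not{F}'_{(5)}i\sigma^2\big)\Gamma_M\epsilon .$$

Let $V$, $S$, $U$ be the real vector and half-spinor representations of $so(8)$, with $\gamma_{1\dots8}=+1$ on $S$. A dot denotes their scalar products, extended complex-bilinearly, and $|\chi|^2=\bar\chi\cdot\chi$. An element of $so(8,\mathbb C)$ is denoted by the same letter in all three representations. A hat denotes the Clifford action of a transverse form, so that a two-form $X$ acts on spinors as $\frac12\hat X$.

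Split $\epsilon=\chi+\Gamma^+\psi$ with $\Gamma_+\chi=\Gamma_+\psi=0$. Combine each doublet into one complex spinor, $\chi=\chi_1+i\chi_2\in S_{\mathbb C}$ and $\psi\in U_{\mathbb C}$. If $C$ is complex conjugation, then $\sigma^3=C$, $\sigma^1=iC$ and $i\sigma^2=-i$. The fluxes are encoded in
$$Z=\tfrac14(h-if)\in so(8,\mathbb C),\qquad \Theta=\tfrac18\hat\xi\big|_U .$$
Self-duality of the five-form says that $\hat\xi$ vanishes on $S$. Then $\Theta$ is an arbitrary real symmetric traceless matrix.

The spinors with $\chi=0$ give the 16 standard supercharges. In general the gravitino equation makes $\chi$ a function of $t$ alone, with $\dot\chi=\frac14\hat h\bar\chi$. So $\chi$ vanishes nowhere unless it vanishes identically. The dilatino equation reads
$$(\dot\phi+ie^\phi\dot C_0)\chi=4\bar Z\bar\chi .$$
Contracting with $\bar\chi$ kills the right side. Hence $\chi\neq0$ forces constant scalars, which we assume from now on, and $Z\chi=0$.

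Put $D=\partial_t-2ZC-i\Theta$. The transverse gravitino equations give $\psi=\psi_0(t)-\frac12z^aD(\gamma_a\chi)$. Since $\nabla_+=\partial_t-\frac12A_{ab}z^b\Gamma^+\Gamma_a$, the remaining equation is $D\psi=\frac12A_{ab}z^b\gamma_a\chi$.

For a spinor $s$ let $J_s$ be the map $v\mapsto\gamma(v)s$ from $V$ to $U$. We conclude that $N=16+n$, where $n$ is the real dimension of the space of solutions of
$$Z\chi=0,\qquad \dot\chi=Z\bar\chi,\qquad D^2J_\chi+J_\chi A=0 .\tag{2.1}$$
These equations are invariant under the S-duality $(\chi,Z)\to(e^{i\alpha}\chi,e^{2i\alpha}Z)$. The only field equation is
$${\rm tr}A={\rm tr}\,\Theta^2-4\,{\rm tr}Z\bar Z .\tag{2.2}$$

For spinors $s,s'$ let $s\wedge s'\in so(8,\mathbb C)$ act on $S_{\mathbb C}$ by $x\mapsto s\,(s'\cdot x)-s'(s\cdot x)$. The Clifford relations give
$$J_s^TJ_{s'}=s\cdot s'+2\,s\wedge s'\ \text{ on }V,\qquad J_sJ_{s'}^T=s\cdot s'+2\,s\wedge s'\ \text{ on }U,$$
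$$XJ_s=J_sX+J_{Xs},\qquad {\rm tr}\,(s\wedge s')X=-2\,s\cdot Xs' .\tag{2.3}$$
The trace ${\rm tr}XY$ is the same in the three representations. Using (2.3) and the first two equations of (2.1), the third becomes
$$J_{Z\bar Z\chi}+J_\chi(A+4Z\bar Z)-(\Theta^2+i\dot\Theta)J_\chi=\big(2\dot Z-2i[\Theta,Z]\big)J_{\bar\chi}-J_{\dot Z\bar\chi}+2i\Theta J_{Z\bar\chi}.\tag{2.4}$$

We will use three standard consequences of triality.

1. An orthogonal $4+4$ splitting of one of $V,S,U$ determines such splittings of the other two, with the same stabilizer. All such splittings are conjugate to the following one. The space $V_1$ is spanned by $e_1,\dots,e_4$. The spaces $S_1,U_1$ have $\gamma_{1234}=-1$, and $S_2,U_2$ have $\gamma_{1234}=+1$. For $s\in S_2$ the map $J_s$ sends $V_i$ to $U_i$. For $s\in S_1$ it sends $V_1$ to $U_2$ and $V_2$ to $U_1$.
2. The subalgebras $so(3)\oplus so(5)=sp(1)\oplus sp(2)$ that act on one of $V,S,U$ as $\mathbb R^3\oplus\mathbb R^5$ act on the other two as $\mathbb H^2$. Conversely, an $sp(1)\oplus sp(2)$ acting on one of them as $\mathbb H^2$ is of this kind.
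3. If $w\in U_{\mathbb C}$ is nonzero and $J_s^Tw=0$ for all $s$ in a complex subspace of dimension at least three, then $w$ is null and is determined by that subspace up to scale.

## 3. Gravitino variation and equations of motion

### 3.1 Generalities

Suppose $Z\chi=0$ and put $y=Z\bar\chi$. If $\dot\chi=y$, then $DJ_\chi$ equals
$$\Delta(Z,\Theta,\chi)=J_y-2ZJ_{\bar\chi}-i\Theta J_\chi .$$
Define $\theta(s,s')=J_s^T\Theta J_{s'}-J_{s'}^T\Theta J_s$, an element of $so(8,\mathbb C)$.

By (2.3), the maps $J_s+J_s^T$ generate the Clifford algebra of $S$ on $V\oplus U$. The number $x\cdot\theta(s,s')x'$ is proportional to the trace of $\Theta$ times a product of four of these generators. Since $\Theta$ is symmetric and traceless, this number is totally antisymmetric in $x,s,s',x'$. In particular $\theta(s,s')$ annihilates $s$ and $s'$.

From (2.3) we find
$$R(\chi):={\rm Re}\,J_\chi^\dagger\Delta=-2\,{\rm Re}\big(\bar\chi\wedge y+(\bar\chi\cdot\bar\chi)Z\big)+\theta(\chi_1,\chi_2)\ \in so(8).\tag{3.1}$$
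Since $y\cdot\chi=y\cdot\bar\chi=0$, this rotation satisfies
$$R(\chi)\chi=|\chi|^2Z\bar\chi .\tag{3.2}$$

We also have
$${\rm tr}\,\Delta^\dagger\Delta=|\chi|^2\big({\rm tr}\,\Theta^2-4\,{\rm tr}Z\bar Z\big).\tag{3.3}$$
Indeed, the squares of the three terms of $\Delta$ contribute $8|y|^2$, $\;8|y|^2-4|\chi|^2{\rm tr}Z\bar Z$ and $|\chi|^2{\rm tr}\,\Theta^2$. The cross term of the first two is $-16|y|^2$. The cross terms containing $\Theta$ vanish because it is symmetric and traceless. The bracket in (3.3) is positive definite in $(Z,\Theta)$.

The general solution can now be stated.

> *Choose any $Z_0$, $\Theta_0$ and any unit spinor $\chi_0$ with $Z_0\chi_0=0$. Put $R=R(\chi_0)$ and $A_0={\rm Re}\,\Delta^\dagger\Delta$. Then*
> $$(Z,\Theta,A)(t)=e^{tR}(Z_0,\Theta_0,A_0)e^{-tR}\tag{3.4}$$
> *solves the field equations, and $\chi=e^{tR}\chi_0$ solves (2.1). Conversely, if a wave admits a solution $\chi$ of (2.1) with $|\chi(0)|=1$, then it is the wave (3.4) built from $Z(0),\Theta(0),\chi(0)$.*

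For the first part, (3.3) gives the field equation and (3.2) gives $\dot\chi=Z\bar\chi$. It remains to check the last equation of (2.1) at $t=0$.

Regard $U_{\mathbb C}$ as $\mathbb R^{16}$ and denote the real adjoint by a star. Then $J=J_\chi$ is an isometric embedding of $V$, and $\beta=R-2ZC-i\Theta$ is antisymmetric. Because everything rotates with $e^{tR}$, we have $\Delta=\beta J-JR$ and $D^2J=\beta\Delta-\Delta R$. With $L=\Delta-JR$ this gives
$$J^*L=0,\qquad \beta J=2JR+L,\qquad D^2J=\beta L+JR^2 .$$
Suppose that $\beta$ maps $({\rm im}\,J)^\perp$ into ${\rm im}\,J$. Then $\beta L=JJ^*\beta L=-JL^*L$. Hence $D^2J=-J\Delta^*\Delta=-JA_0$, as required.

We now prove this property of $\beta$. The data form a vector bundle over the sphere of unit spinors. By continuity and S-duality we may therefore take $\chi=a s_1+ib s_2$, with $s_1,s_2$ real orthonormal and $ab\ne0$. Then $({\rm im}\,J)^\perp=J_\kappa V$ with $\kappa=-bs_1+ias_2$.

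Write $y=y_1+iy_2$. From $Z\chi=0$ and (3.2),
$$Z\bar\kappa=\frac{a^2-b^2}{2ab}\,y,\qquad Rs_1=\frac{y_1}a,\qquad Rs_2=\frac{y_2}b .$$
Also $\kappa\cdot\kappa=-\chi\cdot\chi$ and $\theta(\kappa_1,\kappa_2)=-\theta(\chi_1,\chi_2)$. Therefore
$$
\begin{aligned}
J_\kappa^*\beta J_\kappa&=R+2\,{\rm Re}(\bar\kappa\wedge R\kappa)-2\,{\rm Re}\big((\bar\kappa\cdot\bar\kappa)Z+2\bar\kappa\wedge Z\bar\kappa\big)+\theta(\kappa_1,\kappa_2)\\
&=-2\,{\rm Re}(\bar\chi\wedge y)+2\,{\rm Re}(\bar\kappa\wedge R\kappa)-4\,{\rm Re}(\bar\kappa\wedge Z\bar\kappa)\\
&=\Big(-2a+\frac{2b^2}a+\frac{2(a^2-b^2)}a\Big)s_1\wedge y_1+\Big(-2b+\frac{2a^2}b-\frac{2(a^2-b^2)}b\Big)s_2\wedge y_2=0 .
\end{aligned}
$$

For the converse, note that $|\chi|$ is constant. At any given time, compare the wave with the solution just constructed from the same values of $Z,\Theta,\chi$. Let $\delta\dot Z$, $\delta\dot\Theta$, $\delta A$ be the differences. Subtracting the two copies of (2.1), and of the derivative of $Z\chi=0$, gives
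$$\delta\dot Z\,\chi=0,\qquad \Delta(\delta\dot Z,\delta\dot\Theta,\chi)+J_\chi\,\delta A=0 .$$
Apply $J_\chi^*$. The first term becomes antisymmetric by (3.1) and the second is symmetric, so $\delta A=0$. Then (3.3) gives $\delta\dot Z=\delta\dot\Theta=0$.

Thus at all times $A={\rm Re}\,\Delta^\dagger\Delta$ and
$$\dot Z=[R(\chi),Z],\qquad \dot\Theta=[R(\chi),\Theta],\qquad \dot\chi=Z\bar\chi .$$
The wave (3.4) solves this system with the same initial data, so the two waves coincide.

### 3.2 Solutions with 24 or more supercharges

Write $e_{ab}=dz^a\wedge dz^b$ and
$$\omega_1^\pm=e_{12}\pm e_{34},\qquad \omega_2^\pm=e_{13}\pm e_{42},\qquad \omega_3^\pm=e_{14}\pm e_{23}.$$
Let $\tilde\omega_a^\pm$ be the same forms in the directions $5678$. The first three families have constant fields with
$$h-if=\mu_1\omega_1^++\mu_2\tilde\omega_1^+,\qquad A\big|_{V_i}=m_i^2+\tfrac14|\mu_i|^2,$$
where the $\mu_i$ are complex and the $m_i$ are real. They differ in the five-form.

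| Family | $\xi$ | Restrictions |
|---|---|---|
| I | $2m_1\,\omega_1^+\wedge\tilde\omega_1^-+2m_2\,\omega_1^-\wedge\tilde\omega_1^+$ | none |
| II | $4m\,(e_{1234}-e_{5678})$ | $m_1=m_2=m$ |
| III | $4m\,(e_{1234}-e_{5678})+2m\sum_a\omega_a^-\wedge\tilde\omega_a^+$ | $m_1=m,\ m_2=2m,\ \mu_2=0$ |

The eigenvalues of $\Theta$ on $U_1$ and on $U_2$ are

- I: $m_1(1,1,-1,-1)$ and $m_2(1,1,-1,-1)$;
- II: $-m(1,1,1,1)$ and $m(1,1,1,1)$;
- III: $-m(1,1,1,1)$ and $2m(1,1,1,-1)$.

In each case $Z$ commutes with $\bar Z$ and $\Theta$, and (2.2) holds. The spinor $\chi\in\ker Z$ is constant, and (2.4) reduces to $J_\chi B=\Theta^2J_\chi$, where $B=m_i^2$ on $V_i$ and $\Theta^2=m_i^2$ on $U_i$. Moreover, $Z$ annihilates $S_2$ and has eigenvalues $\pm\frac i4(\mu_1\pm\mu_2)$ on $S_1$.

If $m_1^2\ne m_2^2$, the solutions are the spinors in $(S_2)_{\mathbb C}$, so $N=24$. If $m_1^2=m_2^2$, all of $\ker Z$ solves the equation. Then $N=32$ for $\mu_1=\mu_2=0$, $N=28$ for $\mu_1=\pm\mu_2\ne0$, and $N=24$ otherwise.

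The fourth family is
$$\text{IV:}\qquad h-if=\mu\,(e_{12}+ie_{13}),\qquad \xi=0,\qquad A=\tfrac{\mu^2}{16}\,{\rm diag}(9,1,1,1,1,1,1,1),\qquad \mu>0 .$$
Put $\zeta=\mu/4$ and $\nu=e_2+ie_3$. Here $Z^2=0$ on $S_{\mathbb C}$, so the evolution $\dot\chi=Z\bar\chi$ preserves the four-dimensional space $\ker Z=\ker\gamma(\nu)$.

On this space $Z\bar Z=-\zeta^2$, while on vectors $Z\bar Z=-\zeta^2(2e_1e_1^T+\nu\bar\nu^T)$. Equation (2.4) becomes
$$J_\chi\big(A-\zeta^2-8\zeta^2e_1e_1^T\big)=0 .\tag{3.5}$$
It holds precisely for the stated $A$, which also satisfies (2.2). Hence $N=24$.

The IIB waves with $N=24$ listed in [5] are IV and the members of I with $m_1^2=m_2^2$ and $\mu_1\bar\mu_2$ real. For $\mu_1=\mu_2=0$ one has pure five-form waves of the kind studied in [10], and we claim no novelty for those. The general members of I–III are in neither list. For example, if $\mu_1\bar\mu_2$ is not real, no S-duality removes either three-form.

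### 3.3 Solutions with 17, 19 and 22 supercharges

Take a constant real $Z=K/2$, so that the only three-form is $h=2K$. Let the five-form rotate:
$$\Theta(t)=e^{-tK}\Theta_0e^{tK},\qquad A(t)=e^{-tK}Be^{tK}-K^2 .$$
Here $\Theta_0$ preserves $U_1$ and $U_2$, with $\Theta_0^2=m_i^2$ on $U_i$, and $B=m_i^2$ on $V_i$. Equation (2.2) holds.

A solution $\chi$ is constant and lies in $\ker K$, so it suffices to impose (2.4) at $t=0$. Its imaginary and real parts are
$$J_{\chi_2}B=\Theta_0^2J_{\chi_2},\qquad J_{\chi_1}B-\Theta_0^2J_{\chi_1}=-2[\Theta_0,K]J_{\chi_2}.\tag{3.6}$$

• Let $m_1=m_2=1$ and $[\Theta_0,K]\ne0$. A nonzero real spinor $s$ has invertible $J_s$, so (3.6) says $\chi_2=0$ and leaves $\chi_1\in\ker K$ free. Taking $K$ of rank two on $S$ gives exactly $N=22$.

• Let $m_1=1$ and $m_2=0$. Choose orthonormal bases $s_a$ of $S_1$ and $s'_a$ of $S_2$, and put
$$K=s_1\wedge s_2+\sum_{a=1}^r s_a\wedge s'_a,\qquad 0\le r\le4 .$$
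The terms in the sum exchange $U_1$ and $U_2$. Choose $\Theta_0|_{U_1}$ to be a traceless symmetric involution that does not commute with $s_1\wedge s_2$. The $U_1\to U_1$ block of $[\Theta_0,K]$ is then nonzero.

The first equation of (3.6) gives $\chi_2\in S_2$. In the second, the $V_1\to U_1$ block of the left side vanishes, which forces $\chi_2=0$. What remains is $\chi_1\in S_2\cap\ker K$. Hence $N=20-r$ exactly, which realizes $16,17,18,19,20$.

• The value 22 also occurs with constant fluxes. Let $I=2\,s_1\wedge s'_1$, which is a complex structure on $V$ and on $U$. Let $\Pi$ be $+1$ on $V_1,U_1$ and $-1$ on $V_2,U_2$, so that it anticommutes with $I$. For nonzero real $p,q$ take
$$Z=\tfrac{i}2\,pI,\qquad \Theta=q\,\Pi I,\qquad A=(p-q\Pi)^2 .$$
Equation (2.2) holds, and (2.4) reduces to $J_\chi\Pi=\Pi J_{\bar\chi}$. Together with $Z\chi=0$, this says that $\chi_1\in S_2$ is orthogonal to $s_1'$ and $\chi_2\in S_1$ is orthogonal to $s_1$. Thus $n=3+3$.

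## 4. A general analysis

In this section we prove the second statement of the introduction. We assume $n\ge5$. All quantities are evaluated at $t=0$ unless $t$ is shown.

Let $\mathcal K\subset\ker Z$ be the real $n$-dimensional space of initial values of solutions of (2.1). Let $\mathfrak h\subset so(8)$ be the algebra of rotations commuting with $Z(t)$, $\Theta(t)$ and $A(t)$ for all $t$. It preserves $\mathcal K$. Write $R(\chi,\eta)$ for the real polarization of the quadratic map (3.1).

By section 3.1, each unit spinor in $\mathcal K$ gives a rotation that generates the same time dependence. Hence, for unit spinors $\chi,\eta\in\mathcal K$,
$$R(\chi)-R(\eta)\in\mathfrak h,\qquad\text{and}\qquad R(\chi,\eta)\in\mathfrak h\quad\text{if }\ {\rm Re}\,\bar\chi\cdot\eta=0 .\tag{4.1}$$
In the second case, varying (3.2) gives
$$Z\bar\eta-R(\chi)\eta=2R(\chi,\eta)\chi .\tag{4.2}$$

We call a wave *commuting* if $Z$ is constant and commutes with $\bar Z$ and with $\Theta(t)$. This includes $Z=0$.

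Let $E\subset S$ be the space of real spinors annihilated by $Z$, and let $Q=E^\perp$. Both are preserved by $\mathfrak h$. We have
$$\ker Z=E_{\mathbb C}\oplus E',\qquad E'=\ker Z\cap Q_{\mathbb C},$$
and the antilinear map $u\mapsto Z\bar u$ is injective on $E'$. Put $\mathcal K_0=\mathcal K\cap E_{\mathbb C}$.

### 4.1 A bound for non-commuting waves

> *If the wave is not commuting and $\mathcal K_0\neq0$, then $n\le\dim_{\mathbb C}\ker Z$.*

We first show that every real subspace $F\subset E$ satisfies
$$\dim_{\mathbb R}(\mathcal K\cap F_{\mathbb C})\le\dim F .\tag{4.3}$$
Otherwise $\mathcal K$ meets $e^{i\alpha}F$ for every $\alpha$. A unit spinor in that intersection has $R=-2\,{\rm Re}(e^{-2i\alpha}Z)$ by (3.1). Then (4.1) puts the real and imaginary parts of $Z$ in $\mathfrak h$, and hence $R$ itself. The wave would be constant and commuting.

Now fix a unit $\chi\in\mathcal K_0$ and put $R=R(\chi)$. Let $\pi$ be the projection onto $Q_{\mathbb C}$, and let $W=\pi R|_E$.

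For a unit $\eta\in\mathcal K_0$, (3.2) gives $R(\eta)\eta=0$. The difference $R-R(\eta)$ preserves $E$, so $W\eta=0$. Applying (4.3) to $F=\ker W$ gives
$$\dim\mathcal K_0\le\dim E-{\rm rank}\,W .\tag{4.4}$$

Next, the right side of (4.2) lies in $E_{\mathbb C}$, because $R(\chi,\eta)\in\mathfrak h$. The left side vanishes for $\eta=\chi$. So every $\eta=u+x\in\mathcal K$, with $u\in E'$ and $x\in E_{\mathbb C}$, obeys
$$Z\bar u=\pi Ru+Wx .$$
If both $u+x$ and $iu+x'$ lie in $\mathcal K$, the two equations combine to $2Z\bar u=W(x+ix')$.

Since $u\mapsto Z\bar u$ is injective, the largest complex subspace of $\pi\mathcal K\subset E'$ has complex dimension at most ${\rm rank}\,W$. Therefore
$$\dim_{\mathbb R}\pi\mathcal K\le\dim_{\mathbb C}E'+{\rm rank}\,W .\tag{4.5}$$
Adding (4.4) and (4.5) proves the bound.

A nonzero antisymmetric matrix has even rank at least two. Thus a non-commuting wave with $5\le n\le\dim_{\mathbb C}\ker Z$ has ${\rm rank}\,Z=2$ on $S_{\mathbb C}$ and $n\le6$. This is the exception allowed in the introduction.

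Two cases remain: waves with $\mathcal K_0=0$ and $n>\dim_{\mathbb C}\ker Z$, and commuting waves.

### 4.2 Waves with $\mathcal K_0=0$

Since $n>\dim_{\mathbb C}\ker Z$, the complex space $\mathcal C=\mathcal K\cap i\mathcal K$ is nonzero. It is preserved by $\mathfrak h_{\mathbb C}$. Write $j\chi=Z\bar\chi$.

For a unit $\chi\in\mathcal C$, comparing the rotations $R(e^{i\alpha}\chi)$ shows that
$$X(\chi)=\bar\chi\wedge j\chi+(\bar\chi\cdot\bar\chi)Z\ \in\mathfrak h_{\mathbb C}.$$
We have $X(\chi)\chi=-j\chi$, so $j$ preserves $\mathcal C$. It is injective there because $\mathcal K_0=0$. Hence $\mathcal C\subset{\rm im}\,Z$, and $\chi\cdot\eta=0$ for all $\chi\in\mathcal C$ and $\eta\in\ker Z$.

The operator $j^2=Z\bar Z$ is Hermitian and negative definite on $\mathcal C$. Let $\mathcal C_\zeta$ be an eigenspace, with eigenvalue $-\zeta^2$. It is preserved by $j$ and by $\mathfrak h$.

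Take a unit $\chi\in\mathcal C_\zeta$ and any $\eta\in\mathcal K$ orthogonal to $\mathcal C_\zeta$. Both $R(\chi,\eta)$ and $R(i\chi,\eta)$ lie in $\mathfrak h$. The part of $R(\chi,\eta)$ antilinear in $\chi$ therefore gives
$$Y=\bar\chi\wedge j\eta+\bar\eta\wedge j\chi+\tfrac i2\,\theta(\bar\chi,\eta)\ \in\mathfrak h_{\mathbb C},\qquad Y\eta=-|\eta|^2j\chi .$$
But $\mathfrak h_{\mathbb C}$ preserves the Hermitian complement of $\mathcal C_\zeta$. So $\eta=0$, and $\mathcal K=\mathcal C_\zeta$.

This space is null, and $j/\zeta$ is a quaternionic structure on it. As $n\ge5$, its complex dimension is four. Hence $\mathcal K=\ker Z={\rm im}\,Z$.

The real parts of the elements $X(\chi)=\bar\chi\wedge j\chi$ now span an algebra $sp(2)\subset\mathfrak h$, which acts on $S$ as $\mathbb H^2$. The matrix $Z$ is a nilpotent element of the complexified commutant $sp(1)_{\mathbb C}$. There are two possibilities.

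1) Suppose $V=\mathbb R^3\oplus\mathbb R^5$ and $U=\mathbb H^2$. Then $\Theta$ is a scalar, hence zero. It follows that $R(\chi)\in\mathfrak h$, so the fields are constant. A rotation brings $h-if$ to the form in IV, and (3.5) fixes $A$. This is family IV.

2) Suppose $V=\mathbb H^2$ and $U=\mathbb R^3\oplus\mathbb R^5$. Then $A$ is a scalar $a$, and $\Theta$ is a constant scalar $\vartheta$ on $\mathbb R^5$. Since $\mathcal K$ is complex, the two sides of (2.4) vanish separately:
$$J_\chi(a-\zeta^2+4Z\bar Z)=(\Theta^2+i\dot\Theta)J_\chi .$$

We have $V_{\mathbb C}=\ker Z\oplus\ker\bar Z$. For $v\in\ker Z$, the spinor $J_\chi v$ has nonzero weight under $[Z,\bar Z]\in sp(1)_{\mathbb C}$, so it lies in $\mathbb C^3$. The map $J_\chi$ is injective on real vectors, so its complex rank is at least four. Hence some $v\in\ker\bar Z$ has a nonzero component of $J_\chi v$ in $\mathbb C^5$. That component of the equation gives $a=\zeta^2+\vartheta^2$.

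Since ${\rm tr}Z\bar Z=-4\zeta^2$, equation (2.2) now gives ${\rm tr}\,\Theta^2=8\vartheta^2-8\zeta^2$. On the other hand, ${\rm tr}\,\Theta=0$ implies
$${\rm tr}\,\Theta^2\ge5\vartheta^2+\tfrac{25}3\vartheta^2\ge8\vartheta^2 .$$
This possibility is therefore excluded.

### 4.3 Commuting waves

Here $\ker Z=E_{\mathbb C}$, the spinors are constant, and (2.4) reads
$$J_\chi B=MJ_\chi,\qquad B=A+4Z\bar Z,\qquad M=\Theta^2+i\dot\Theta .\tag{4.6}$$
Both $B$ and $M$ are symmetric, and $B$ is real. So $\mathcal K$ is a complex space, of complex dimension at least three.

For $\chi,\eta\in\mathcal K$, (4.6) and its transpose give $J_\eta^TJ_\chi B=BJ_\eta^TJ_\chi$. Thus $B$ commutes with $\eta\wedge\chi$ and with its complex conjugate.

By Takagi's factorization, $\mathcal K$ has a unitary basis $\chi^{(a)}$ with $\chi^{(a)}\cdot\chi^{(b)}=0$ for $a\ne b$. For distinct $a,b,c$,
$$[\chi^{(a)}\wedge\chi^{(b)},\ \bar\chi^{(b)}\wedge\bar\chi^{(c)}]=\chi^{(a)}\wedge\bar\chi^{(c)} .$$
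Let $P$ be the span of the real and imaginary parts of $\mathcal K$. These elements and their conjugates generate $so(P)_{\mathbb C}$. Hence $B$ commutes with $so(P)$, and $\dim P\ge3$.

1) Suppose $B$ is not a scalar. An $so(3)\subset so(P)$ acts on $V$ as $\mathbb H^2$, so $B$ has two four-dimensional eigenspaces $V_1,V_2$. The algebra $so(P)$ preserves the associated splitting of $S$, and we may label it so that $P\subset S_2$.

A subspace of $\mathbb C^4$ of dimension at least three contains a non-null $\chi$. Then $M=J_\chi BJ_\chi^{-1}$ is real, with eigenspaces $U_1,U_2$. So $\dot\Theta=0$, and both $\Theta$ and $Z$ preserve the splitting. Since $Z$ annihilates a three-dimensional subspace of $S_2$, it lies in $so(S_1)_{\mathbb C}$.

2) Suppose $B$ is a scalar $b$. We claim that $M=b$. This is immediate if $\mathcal K$ contains a non-null spinor. Otherwise the third triality fact, applied to the columns of $M-b$, gives
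$$M-b=\lambda\,ww^T,\qquad w=w_1+iw_2,$$
with $w_1,w_2$ real orthonormal and $\lambda\ge0$.

Assume $\lambda>0$. Then $\Theta$ has six eigenvalues $\pm\sqrt b$, and two more, $c_\pm$, with $c_\pm^2=b\pm\lambda$. The first six add up to a multiple of $2\sqrt b$, whereas $0<|c_++c_-|<2\sqrt b$. This contradicts ${\rm tr}\,\Theta=0$. Hence $\Theta^2=b$ and $\dot\Theta=0$.

We can again choose a splitting that $\Theta$ preserves and for which $Z\in so(S_1)_{\mathbb C}$. The rank of $Z$ is at most four.

- If the rank is four, take $S_2=E$. Then $Z^2$ has different eigenvalues on $U_1$ and $U_2$, so $\Theta$ preserves them.
- If the rank is at most two and $\Theta\neq0$, take $U_1,U_2$ to be the eigenspaces of $\Theta$. Then $Z$ preserves the splitting, and its rank puts it in one of the two $so(S_i)_{\mathbb C}$.
- If the rank is at most two and $\Theta=0$, take any four-plane $S_2\subset E$.

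In both cases 1) and 2), $\dot\Theta=0$ at one time implies $\dot\Theta=0$ at all times, by (3.4). Equation (4.6) then shows that $A$ is constant too. So all fields are constant, $\Theta^2=m_i^2$ on $U_i$, and $B=m_i^2$ on $V_i$.

It remains to reach the normal forms. The algebra $so(S_1)$ is the sum of the two $su(2)$ algebras spanned by the $\omega_a^+$ and by the $\tilde\omega_a^+$. Each component of $Z$ commutes with its conjugate, so a rotation gives $4Z=\mu_1\omega_1^++\mu_2\tilde\omega_1^+$.

The remaining rotations act independently on $U_1$ and $U_2$. On $U_i$ they act as $U(2)$ if $\mu_i\ne0$, and as $SO(4)$ if $\mu_i=0$. Hence $\Theta|_{U_i}$ is determined by $|m_i|$ and its signature. Its trace is $0$, $\pm4m_i$ or $\pm2m_i$, and a nonzero trace of the last kind requires $\mu_i=0$. The two traces must cancel. Up to exchanging $V_1$ and $V_2$, the possibilities are as follows.

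- Both traces vanish. This is family I.
- Their moduli are $4|m_1|=4|m_2|\neq0$. This is family II.
- Their moduli are $4|m_1|=2|m_2|\neq0$, and $\mu_2=0$. This is family III.
- Their moduli are $2|m_1|=2|m_2|\neq0$, and $Z=0$. Using the eigenspaces of $\Theta$ as the splitting turns this into family II.

This completes the classification. The waves I–IV have $N=24$, $28$ or $32$, so together with section 3.3 we also obtain the third statement of the introduction.

## 5. Summary and Conclusions

All IIB plane waves with supernumerary supersymmetry are given by (3.4). Their fluxes rotate rigidly, at a rate fixed by the fluxes and one Killing spinor.

Above 22 supercharges the fields must be constant, and the waves are those of the families I–IV. This shows that the $N=24$ list of [5] was incomplete, and it supplies the complete one. It also excludes $N=23$. For plane waves it confirms the absence of $N=25,26,27$ proposed in [8]. At lower $N$, rotating fluxes give the odd values 17 and 19, while 22 occurs with both rotating and constant fluxes.

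We have not decided whether $N=21$ occurs, and we have not classified the waves with $N=22$. By section 4, both questions concern only non-commuting waves whose three-form has rank two on $S_{\mathbb C}$. Our results do not cover type IIA waves, quotients, or backgrounds that are not plane waves.
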